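\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calD}{{\mathcal D}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The Airy$_2$ process plus an arbitrary function]{The maximum and its position for the Airy$_2$ process plus an arbitrary function, and the Lax pair of the KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
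Baik, Liechty and Schehr showed that two expressions for the joint density of the maximum and the maximizer of the Airy$_2$ process minus a parabola agree. One involves a resolvent, and the other the Lax pair of Painlev\'e II. That problem corresponds to flat initial data for the KPZ fixed point. We obtain both expressions for every upper semicontinuous initial condition of at most linear growth, with the Lax pair of the KP equation in place of that of Painlev\'e II. We also prove that the wave functions which appear are strictly positive, and that the joint density is itself a tau function of the KP equation. In the flat case this gives a closed partial differential equation for the density.
\end{abstract}

\maketitle

\section{Introduction and result}

Let $\mathcal A_2$ denote the Airy$_2$ process \cite{PS}, and let $f:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. For $t>0$ and $x\in\R$ put $X(y):=t^{1/3}\mathcal A_2(t^{-2/3}(y-x))-(y-x)^2/t$ and
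\begin{equation}\label{MT}
 \calM:=\max_{y\in\R}\big(f(y)+X(y)\big),\qquad \calT:=\arg\max_{y\in\R}\big(f(y)+X(y)\big).
\end{equation}
Our only assumption is that
\begin{equation}\label{growth}
 \gamma:=\max\Big\{0,\limsup_{|y|\to\infty}\frac{f(y)}{y^2}\Big\}<\infty,\qquad 0<t<t_*:=\frac3{4\gamma}.
\end{equation}
The state space of the KPZ fixed point \cite{MQR} consists of those $f$ which satisfy $f(y)\le C_0(1+|y|)$ for some $C_0>0$, and for these every $t>0$ is allowed. The variable $\calM$ is distributed as the height at $(t,x)$ of the fixed point started from $f$. The variable $\calT$ is the point at which the optimal polymer to $(t,x)$ leaves the substrate.

For $f\equiv0$, Johansson \cite{Joh} showed that $\calM$ has a GOE Tracy--Widom law. The joint density of $(\calM,\calT)$ in this case was written in terms of a resolvent by Moreno Flores, Quastel and Remenik \cite{MFQR}, and in terms of the Lax pair of Painlev\'e II by Schehr \cite{Sch}. Baik, Liechty and Schehr \cite{BLS} proved that the two answers coincide. Later work treated the tails of $\calT$ \cite{QR15,BL} and finitely many non-intersecting paths \cite{NR}. There are also formulas for two random choices of $f$, averaged over $f$: Brownian motion, by the replica method \cite{LD}, and an independent parabolic Airy$_2$ process \cite{Liu}.

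For general $f$, the law of $\calM$ alone is well understood. The function
\[
 F(t,x,r):=\Prob(\calM\le r)
\]
is a Fredholm determinant \cite{CQR,QR19,MQR}. Quastel and Remenik \cite{QR22} discovered that it is a tau function of the Kadomtsev--Petviashvili (KP) equation, meaning that $U=\log F$ solves
\begin{equation}\label{KP}
 U_{tr}+\tfrac1{12}U_{rrrr}+\tfrac12U_{rr}^2+\tfrac14U_{xx}=0.
\end{equation}
Recently Quastel and Rodriguez \cite{QRo} characterized $F$ among the solutions of this equation, for $f$ bounded above. The determinantal formulas have also been used to estimate the probability of near ties for a maximum \cite{CHHM}. We are not aware of a formula for the law of $\calT$, or of the pair, for general $f$. Our aim is to give one, in both of the forms compared in \cite{BLS}.

The law of $\calT$ need not have a density. It may have atoms, or be carried by a Cantor set. We therefore start with a reference measure. All Brownian motions below are two-sided and have variance $2$ per unit time. Fix any bounded interval $I=(\ell_-,\ell_+)$ on which $f\not\equiv-\infty$. Let $W$ be a Brownian motion with $W(0)=0$, and let
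\begin{equation}\label{mu}
 \mu:=\text{the law of }\ \tau:=\arg\max_{y\in\bar I}\big(f(y)-W(y)\big).
\end{equation}

We next describe the ingredients of the resolvent formula. Let $\Gamma$ consist of the two rays from a point $k_0>0$ at angles $\pm\pi/5$, oriented upward. Set
\begin{equation}\label{S}
 S(t,x,u):=\frac1{2\pi i}\int_\Gamma e^{tk^3/3+xk^2-uk}\,dk
 =t^{-1/3}e^{\frac{2x^3}{3t^2}+\frac{xu}t}\Ai\big(t^{-1/3}u+t^{-4/3}x^2\big),
\end{equation}
and $S^\pm_{s,a}(u):=S(t,\pm(x-s),u-a)$. Under $\Prob_{s,a}$ let $B$ be a Brownian motion with $B(s)=a$, and let
\[
 \sigma_+:=\inf\{y\ge s:B(y)<f(y)\},\qquad \sigma_-:=\sup\{y\le s:B(y)<f(y)\}.
\]
Define
\begin{equation}\label{H}
 R^\pm_{s,a}:=\E_{s,a}\big[S^\pm_{\sigma_\pm,B(\sigma_\pm)};\,|\sigma_\pm|<\infty\big],\qquad H^\pm_{s,a}:=S^\pm_{s,a}-R^\pm_{s,a}.
\end{equation}
The kernel of \cite{MQR} is
\begin{equation}\label{K}
 K(u,v):=\int_\R\big(S^-_{0,a}(u)S^+_{0,a}(v)-H^-_{0,a}(u)H^+_{0,a}(v)\big)\,da.
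\end{equation}
It acts on $L^2[r,\infty)$, whose inner product we write as $\langle\cdot,\cdot\rangle_r$, and $F=\det(\1-K)$. We write $K^-:=K$, and $K^+$ for its transpose. For $y\in I$ with $f(y)>-\infty$, let $p^\pm(y,a)$ be the $\Prob_{y,a}$-probability that $B\ge f$ on the closed interval between $y$ and $\ell_\pm$. Define
\begin{equation}\label{alpha}
 \alpha^\pm_y(u):=\lim_{a\downarrow f(y)}\frac{H^\pm_{y,a}(u)}{p^\pm(y,a)},\qquad
 \psi^\pm_y(t,x,r):=\big((\1-K^\pm)^{-1}\alpha_y^\pm\big)(r).
\end{equation}
The limit takes the place of a normal derivative on the graph of $f$.

The second formula involves the Lax pair of \eqref{KP} and its adjoint. With $\rho:=\pd_r\log F$ and $\phi:=\pd_r\rho$, these are
\begin{equation}\label{Lax}
 \pm\psi_x=\psi_{rr}+2\phi\psi,\qquad
 \psi_t+\tfrac13\psi_{rrr}+\phi\psi_r+\tfrac12(\phi_r\pm\rho_x)\psi=0.
\end{equation}
Let $\theta^\pm:=tk^3/3\pm xk^2-rk$. The first equation has a formal solution $e^{\theta^\pm}\sum_n\xi^\pm_nk^{-n}$, where
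\begin{equation}\label{xi}
 \xi^\pm_0=1,\qquad 2\pd_r\xi^\pm_{n+1}=(\pd_r^2+2\phi\mp\pd_x)\xi^\pm_n,\qquad \lim_{r\to\infty}\xi^\pm_{n+1}=0.
\end{equation}
Its Borel sum is the Baker--Akhiezer function
\begin{equation}\label{Phi}
 \Phi^\pm(k;t,x,r):=e^{\theta^\pm}\Big(1+\int_0^\infty e^{-kv}\sum_{n\ge0}\xi^\pm_{n+1}\frac{v^n}{n!}\,dv\Big),
\end{equation}
which depends on $f$ only through $\phi$. When $f(y)\le C_0(1+|y|)$, we take $k_0\ge4C_0$ and set, for $k\in\Gamma$,
\begin{equation}\label{A}
 J^\pm_{s,a}(k):=e^{ka\mp k^2s}-\E_{s,a}\big[e^{kB(\sigma_\pm)\mp k^2\sigma_\pm};\,|\sigma_\pm|<\infty\big],\qquad
 A^\pm_y(k):=\lim_{a\downarrow f(y)}\frac{J^\pm_{y,a}(k)}{p^\pm(y,a)}.
\end{equation}
Neither $\mu$ nor $A_y^\pm$ depends on $(t,x,r)$.

We can now state the result. That all of the objects above are well defined is part of the assertion.

\begin{theo}\label{thm}
Assume \eqref{growth}.
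\begin{enumerate}
\item[(i)] The maximum in \eqref{MT} is almost surely attained at exactly one point. On $\R\times I$,
\[
 \Prob(\calM\in dr,\ \calT\in dy)=P_y(t,x,r)\,dr\,\mu(dy),
\]
where
\begin{align}
 P_y(t,x,r)&=F(t,x,r)\,\big\langle\alpha^+_y,(\1-K)^{-1}\alpha^-_y\big\rangle_r\label{first}\\
 &=F(t,x,r)\int_r^\infty\psi^+_y(t,x,u)\,\psi^-_y(t,x,u)\,du.\label{second}
\end{align}
\item[(ii)] For every $y\in I$ with $f(y)>-\infty$, the function $\psi_y^\pm$ is a strictly positive solution of \eqref{Lax} on $(0,t_*)\times\R^2$. If $f$ has at most linear growth, then
\begin{equation}\label{spectral}
 \psi^\pm_y(t,x,r)=\frac1{2\pi i}\int_\Gamma A_y^\pm(k)\,\Phi^\pm(k;t,x,r)\,dk.
\end{equation}
\item[(iii)] For every such $y$, the function $P_y$ is strictly positive, and $U=\log P_y$ solves the KP equation \eqref{KP}.
\end{enumerate}
\end{theo}

Since $I$ is arbitrary, (i) determines the law of $(\calM,\calT)$. The event $\calT\ge p$ says that the left competition interface of \cite{RV} issued from $p$ lies in $(-\infty,x]$ at time $t$. Hence (i) also gives the one-point law of that interface for general initial data. For $\gamma>0$ the maximum stays finite when $t_*\le t<1/\gamma$, but we do not treat that range.

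For the narrow wedge ($f(0)=0$ and $f=-\infty$ elsewhere) we have $\mu=\delta_0$ and $A_0^\pm=1$. Then $\psi^\pm_0(1,0,r)$ is the Hastings--McLeod function $q(r)$, and \eqref{second} is the formula $F_r=F\int_r^\infty q^2$ of Tracy and Widom \cite{TW}. For $f\equiv0$, we check at the end of Section~\ref{proof} that \eqref{first} is the formula of \cite{MFQR}, and that \eqref{second} with \eqref{spectral} is the formula of \cite{Sch}. Their equality is the theorem of \cite{BLS}. Schehr's formula is built from
\begin{equation}\label{h}
 h(s,w)=\int_0^\infty\zeta\,\Phi_2(\zeta,s)e^{-w\zeta^2}d\zeta,
\end{equation}
continued analytically to $w\le0$, where $\Phi_2$ is the odd component of the solution of the Painlev\'e II Lax pair, normalized as in \cite{BLS}. In this case the theorem has the following further consequence.

\begin{cor}\label{cor}
The function $h$ is strictly negative on $\R^2$. The joint density $\hat P(m,y)$ of the maximum and the maximizer of $\mathcal A_2(y)-y^2$ is strictly positive, and $V=\log\hat P$ satisfies
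\begin{equation}\label{PDE}
 V_{mmmm}+6V_{mm}^2+3V_{yy}=4V_m+4mV_{mm}+8yV_{my}.
\end{equation}
\end{cor}

The proof draws on several known ideas. We locate the maximizer by perturbing $f$, as Pimentel does in \cite{Pim}. The product structure comes from cutting a Brownian path at the maximum of $f-W$. Such decompositions go back to Millar \cite{Mil} and Denisov \cite{Den}, and we prove the version needed for semicontinuous $f$. The equations \eqref{Lax} come from the dressing method \cite{ZS,Pop}, and in that language $P_y$ is a binary Darboux transform \cite{MS} of $F$. For positivity we use the discretization by zeros of the Airy function which underlies the Dyson Ferrari--Spohn diffusion \cite{IVW,FSh}.

\section{Proof of theorem}\label{proof}

We first state two lemmas, whose proofs are postponed to Section~\ref{lem_proof}. We write $(w_1\otimes w_2)(u,v)=w_1(u)w_2(v)$.

\begin{lem}\label{bounds}
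The functions $S^\pm_{s,a}(u)$ and $R^\pm_{s,a}(u)$ are smooth in $(t,x,u)$, entire in $(x,u)$, and right-continuous in $a$. Let $(t,x)$ range over a compact subset of $(0,t_*)\times\C$, $s$ over a bounded set, and $u$ over a half-strip $\{\Re u\ge-c,\ |\Im u|\le c\}$. Let $\pd$ be a derivative of any order $\ge0$ in $(t,x,u)$. For every large $N$ there is $C$ such that
\begin{equation}\label{bd}
 |\pd S^\pm_{s,a}(u)|\le Ce^{Na-N\Re u},\qquad |\pd R^\pm_{s,a}(u)|\le Ce^{-N|a|-N\Re u},\qquad a\in\R.
\end{equation}
The same $C$ serves for all upper semicontinuous $\tilde f\le f$, including $\tilde f\equiv-\infty$. If two such functions agree on $(-L,L)\ni s$, then the difference of the corresponding $R^\pm_{s,a}$ obeys the second bound with an extra factor $e^{-L}$.
\end{lem}

For $a>f(y)$, let $Q^\pm_{y,a}$ be the law of $B(\ell_\pm)$ under $\Prob_{y,a}$, conditioned on $B\ge f$ between $y$ and $\ell_\pm$. Let $Z:=W+\max_{\bar I}(f-W)$. This path lies above $f$ on $\bar I$ and touches it at $\tau$.

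\begin{lem}\label{split}
On any compact interval where $f\not\equiv-\infty$, the maximizer of $f-W$ is almost surely unique. For $y\in I$ with $f(y)>-\infty$ there are probability measures $Q_y^\pm$, measurable in $y$, with the following properties.
\begin{enumerate}
\item[(a)] $Q^\pm_{y,a}(\eta)\to Q^\pm_y(\eta)$ as $a\downarrow f(y)$, for every right-continuous $\eta$ of at most exponential growth.
\item[(b)] The laws $Q_y^\pm$ and $Q^\pm_{y,a}$, $a\le1+\max_{\bar I}f$, have Gaussian upper tails, uniformly in $y$ and $a$. They stochastically dominate the normal law with mean $f(y)$ and variance $2|\ell_\pm-y|$.
\item[(c)] Given $\tau=y\in I$, the variables $Z(\ell_-)$ and $Z(\ell_+)$ are independent, with laws $Q^-_y$ and $Q^+_y$.
\end{enumerate}
\end{lem}

By \eqref{S}, the functions $S^\pm_{s,a}$, and hence also $R^\pm_{s,a}$ and $H^\pm_{s,a}$, solve
\begin{equation}\label{free}
 \pm w_x=w_{uu},\qquad 3w_t+w_{uuu}=0.
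\end{equation}
Moreover $S^\pm_{y,B(y)}(u)$ is a martingale as $\pm y$ increases from $\pm s$. Optional stopping and the Markov property give, for $\pm(s'-s)\ge0$,
\begin{equation}\label{markov}
 H^\pm_{s,a}=\E_{s,a}\big[H^\pm_{s',B(s')};\ B\ge f\text{ between $s$ and $s'$}\big].
\end{equation}
Take $s=y$ and $s'=\ell_\pm$. By Lemma~\ref{split}(a), the limit in \eqref{alpha} exists and equals
\begin{equation}\label{alphaQ}
 \alpha^\pm_y=\int H^\pm_{\ell_\pm,b}\,Q^\pm_y(db).
\end{equation}
Thus $\alpha^\pm_y$ solves \eqref{free} and is entire in $(x,u)$. Each of its derivatives is $O(e^{-N\Re u})$ for every $N$, uniformly in $y$.

The integrand in \eqref{K} is $R^-\otimes S^++S^-\otimes R^+-R^-\otimes R^+$. Apply \eqref{bd} with exponent $N$ for $S$ and $2N$ for $R$. The integral then converges in trace norm, and on half-strips
\begin{equation}\label{Kbd}
 |\pd K(u,v)|\le Ce^{-N\Re(u+v)}\quad\text{for every derivative $\pd$ and every $N$}.
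\end{equation}
Also,
\begin{equation}\label{Kfree}
 \pm K^\pm_x=K^\pm_{uu}-K^\pm_{vv},\qquad 3K^\pm_t+K^\pm_{uuu}+K^\pm_{vvv}=0.
\end{equation}

\subsection*{The law of the maximum}
Suppose that $f=-\infty$ outside $(-L,L)$. Then $H^\pm_{\pm L,b}=S^\pm_{\pm L,b}$, and by \eqref{markov}
\begin{equation}\label{Kc}
 K=\int_\R\E_{0,a}\big[S^-_{-L,B(-L)}\otimes S^+_{L,B(L)};\ B<f\text{ somewhere}\big]\,da
 =\E\int_{-\infty}^{\bar m}Y(a)\,da,
\end{equation}
where $\bar m:=\max_\R(f-W)$ and $Y(a):=S^-_{-L,a+W(-L)}\otimes S^+_{L,a+W(L)}$. Apart from the continuity of $\mathcal A_2$, the only fact about it that we use is that for such $f$,
\begin{equation}\label{det}
 F(t,x,r)=\det(\1-K)_{L^2[r,\infty)}.
\end{equation}
This is the one-point formula of \cite[Section 4.1 and Theorem 4.18]{MQR}; see also \cite{CQR,QR22}. There the event is that $B\le f$ somewhere, which differs from ours only at $a=\bar m$.

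For general $f$, let $f_L$ equal $f$ on $[-L,L]$ and $-\infty$ elsewhere. By Lemma~\ref{bounds}, its kernel differs from $K$ by $O(e^{-L})$, both in trace norm and in the sense of \eqref{Kbd}. So \eqref{det} holds for $f$. Similarly, the restriction of $f$ to $\{|y|\ge L\}$ has a kernel of trace norm $O(e^{-L})$. Therefore $\sup_{|y|\ge L}(f+X)\to-\infty$ in probability, and by monotonicity almost surely. It follows that
\begin{equation}\label{local}
 \text{almost surely, $f+X$ and $f_L+X$ have the same maximizers for all large $L$.}
\end{equation}
By \eqref{Kbd} and Hadamard's inequality, $F$ is entire in $r$. It is also nonnegative and nondecreasing, with limit $1$, so it has no real zero. Thus $\1-K$ is invertible.

\subsection*{The resolvent formula}
Suppose again that $f=-\infty$ outside $(-L,L)$, with $\bar I\subset(-L,L)$. Let $\bar\tau$ be the maximizer of $f-W$ on $\R$. Take a bounded continuous $\chi$, and mark the quantities associated with $f+\ep\chi$ by a subscript $\ep$. We have $|\bar m_\ep-\bar m|\le|\ep|\|\chi\|_\infty$, and $\pd_\ep\bar m_\ep|_{\ep=0}=\chi(\bar\tau)$ because $\bar\tau$ is unique. The operator $Y(a)$ is continuous in $a$ in trace norm, and its norm is at most $Ce^{N(2a+W(-L)+W(L))}$. Dominated convergence in \eqref{Kc} gives $\pd_\ep K_\ep|_{\ep=0}=\E[\chi(\bar\tau)Y(\bar m)]$ in trace norm. Hence, locally uniformly in $r$,
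\begin{equation}\label{dF}
 -\pd_\ep F_\ep|_{\ep=0}=F\,\tr\big((\1-K)^{-1}\E[\chi(\bar\tau)Y(\bar m)]\big).
\end{equation}

On the other hand, for continuous $g\ge0$ with compact support,
\[
 \E\int_{\calM}^{\calM_\ep}g(r)\,dr=\int_\R g(r)\,(F-F_\ep)\,dr.
\]
Here $|\calM_\ep-\calM|\le|\ep|\|\chi\|_\infty$. The right and left derivatives of $\calM_\ep$ at $0$ are the largest and the smallest value of $\chi$ on the set of maximizers of $f+X$. By \eqref{dF}, these two values have the same expectation against $g(\calM)$. Taking $\chi$ strictly increasing, we see that $\calT$ is almost surely unique. Then for any $\chi$,
\begin{equation}\label{joint}
 \E\big[g(\calM)\chi(\calT)\big]=\int_\R g(r)\,F\,\tr\big((\1-K)^{-1}\E[\chi(\bar\tau)Y(\bar m)]\big)\,dr.
\end{equation}
Both sides are integrals of $\chi$ against finite signed measures, so \eqref{joint} extends to bounded Borel $\chi$.

Now let $\chi$ vanish outside $I$. Up to a null set, $\bar\tau\in\bar I$ if and only if $Z\ge f$ on all of $\R$. In that case $\bar\tau=\tau$ and $W+\bar m=Z$. The increments of $W$ to the left of $I$, in $I$, and to the right of $I$ are independent. We integrate out the outer ones using \eqref{markov}, and then apply Lemma~\ref{split}(c) and \eqref{alphaQ}:
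\begin{equation}\label{rankone}
 \E[\chi(\bar\tau)Y(\bar m)]=\E\big[\chi(\tau)\,H^-_{\ell_-,Z(\ell_-)}\otimes H^+_{\ell_+,Z(\ell_+)}\big]
 =\int\chi(y)\,\alpha_y^-\otimes\alpha_y^+\,\mu(dy).
\end{equation}
With this, \eqref{joint} reads
\begin{equation}\label{joint2}
 \E\big[g(\calM)\chi(\calT)\big]=\iint g(r)\chi(y)\,F\,\big\langle\alpha_y^+,(\1-K)^{-1}\alpha^-_y\big\rangle_r\,dr\,\mu(dy).
\end{equation}

For general $f$, apply this to $f_L$ and let $L\to\infty$. By \eqref{local}, $\calT$ is unique and the left side converges. The measures $\mu$ and $Q^\pm_y$ do not depend on $L$. By Lemma~\ref{bounds} and \eqref{alphaQ}, the functions $\alpha^\pm_y$ converge in $L^2[r,\infty)$, uniformly in $y$. Since the kernels converge in trace norm, \eqref{joint2} holds for $f$. This proves (i) with the expression \eqref{first}.

\subsection*{The Lax pair formula}
Write $(\calD^\pm w)(r):=((\1-K^\pm)^{-1}w)(r)$, so that $\psi_y^\pm=\calD^\pm\alpha_y^\pm$. In the next statement, the functions $w$ are smooth in $(t,x,u)$. They and their derivatives decay exponentially as $u\to+\infty$, locally uniformly in $(t,x)$.

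\begin{prop}\label{lax}
Let $K$ be any real smooth kernel which extends to an entire function of $(u,v)$ and satisfies \eqref{Kbd} and \eqref{Kfree}. Define $F=\det(\1-K)_{L^2[r,\infty)}$, $\rho$, $\phi$ and $\calD^\pm$ from it. Parts (a)--(c) hold wherever $F$ has no zero in $[r,\infty)$.
\begin{enumerate}
\item[(a)] $\pd_r\langle w^+,(\1-K)^{-1}w^-\rangle_r=-(\calD^+w^+)(\calD^-w^-)$.
\item[(b)] If $w$ solves \eqref{free}, then $\calD^\pm w$ solves \eqref{Lax}.
\item[(c)] The series and the integral in \eqref{Phi} converge, and $\Phi^\pm=\calD^\pm e^{\theta^\pm}$ for $\Re k>0$.
\item[(d)] For all $r$,
\begin{equation}\label{hirota}
 FF_{tr}-F_tF_r+\tfrac1{12}\big(FF_{rrrr}-4F_rF_{rrr}+3F_{rr}^2\big)+\tfrac14\big(FF_{xx}-F_x^2\big)=0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{prop}\label{pos}
For every $y\in I$ with $f(y)>-\infty$, we have $\psi^\pm_y>0$ on $(0,t_*)\times\R^2$.
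\end{prop}

These propositions are proved in Sections~\ref{lax_proof} and~\ref{pos_proof}. Integrating (a) over $[r,\infty)$ gives \eqref{second}, and (b) shows that $\psi^\pm_y$ solves \eqref{Lax}.

Suppose that $f(y)\le C_0(1+|y|)$. On $\Gamma$ we have $\Re k^2\ge|k|^2/4\ge C_0|k|$. Upper semicontinuity gives $B(\sigma_\pm)\le f(\sigma_\pm)$. So for $s\in\bar I$, the random variable in \eqref{A} is bounded by $e^{C(1+|k|^2)}$. The identity \eqref{markov} and the right-continuity in $a$ hold for $J^\pm$ with the same proofs as for $H^\pm$. Therefore $A^\pm_y(k)=\int J^\pm_{\ell_\pm,b}(k)\,Q^\pm_y(db)$, and this is $O(e^{C|k|^2})$ by Lemma~\ref{split}(b). Since $e^{tk^3/3}=O(e^{-c|k|^3})$ on $\Gamma$, we may insert \eqref{S} in \eqref{alphaQ} and use Fubini's theorem:
\[
 \alpha_y^\pm(u)=\frac1{2\pi i}\int_\Gamma A^\pm_y(k)\,e^{tk^3/3\pm xk^2-uk}\,dk.
\]
The integral converges pointwise and in $L^2[r,\infty)$. Applying $\calD^\pm$ and using (c), we get \eqref{spectral}. With Proposition~\ref{pos}, this proves (ii).

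Positivity of $P_y$ follows from \eqref{second} and (ii). For every real $c$, the kernel $K-c\,\alpha^-_y\otimes\alpha^+_y$ satisfies the hypotheses of Proposition~\ref{lax}, and by \eqref{first} its determinant is $F+cP_y$. So $F+cP_y$ solves \eqref{hirota} for all $c$. The coefficient of $c^2$ is \eqref{hirota} for $P_y$. After division by $P_y^2$, this is \eqref{KP} for $\log P_y$. This completes the proof of Theorem~\ref{thm}.

\subsection*{The flat case}
Let $f\equiv0$. For $a\ge0$ we have $\E_{s,a}e^{-k^2|\sigma_\pm-s|}=e^{-ka}$. Thus $J^\pm_{s,a}=2e^{\mp k^2s}\sinh ka$ and $R^\pm_{s,a}=S^\pm_{s,-a}$, while $H^\pm_{s,a}=0$ for $a<0$. Also $p^\pm(y,a)\sim a\,(\pi|\ell_\pm-y|)^{-1/2}$ as $a\downarrow0$, and $\mu$ is the arcsine law, whose density is the product of the two factors $(\pi|\ell_\pm-y|)^{-1/2}$. These factors cancel in $P_y\,\mu(dy)$, so we may take
\[
 \mu(dy)=dy,\qquad A^\pm_y(k)=2k\,e^{\mp k^2y},\qquad \alpha^\pm_y(u)=-2\pd_uS(t,\pm(x-y),u).
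\]
At $t=1$ and $x=0$ we obtain
\begin{gather*}
 K(u,v)=\int_\R\Ai(u-a)\Ai(v+a)\,da=2^{-1/3}\Ai\big(2^{-1/3}(u+v)\big),\\
 \alpha^\pm_y(u)=-2e^{\mp(2y^3/3+yu)}\big[\mp y\Ai(u+y^2)+\Ai'(u+y^2)\big].
\end{gather*}
After the substitution $u=r+2^{1/3}z$, \eqref{first} is the formula of \cite{MFQR}.

Put $s=2^{2/3}r$. In our notation, \cite[Proposition 2.1]{BLS} states that $\Phi_2(\zeta,s)$ is the imaginary part of $\Phi^\pm(2^{2/3}i\zeta;1,0,r)$. The real part is even in $\zeta$. For $\mp y>0$ we can move $\Gamma$ in \eqref{spectral} to the imaginary axis, which gives
\[
 \psi^\pm_y(1,0,r)=-\frac{2^{7/3}}\pi\,h(s,\mp w),\qquad w=2^{4/3}y.
\]
The left side is entire in $y$, so this holds for all $y$. Now \eqref{second} becomes Schehr's formula $\hat P(r,y)=16\pi^{-2}F\int_s^\infty h(u,w)h(u,-w)\,du$, and (ii) gives $h<0$. Finally, scaling in \eqref{MT} shows that $P_y(t,x,r)=t^{-1}\hat P(t^{-1/3}r,t^{-2/3}(y-x))$. Inserting this in \eqref{KP} at $t=1$, $x=0$ gives \eqref{PDE}. This proves Corollary~\ref{cor}.

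\section{Proof of Proposition \ref{lax}}\label{lax_proof}

This proposition is a form of the classical dressing method \cite{ZS,Pop}, and part (d) is also in \cite{QR22}. We give a direct verification under our hypotheses, organized like the computations of \cite{TW,BLS}.

\subsection{Preliminary identities}
Fix a sign. Given $w$, let $q:=(\1-K^\pm)^{-1}w$, extended to all real $u$ by
\begin{equation}\label{q}
 q(u)=w(u)+\int_r^\infty K^\pm(u,v)q(v)\,dv.
\end{equation}
Let $K_j(u):=\pd_v^jK^\pm(u,v)|_{v=r}$ and $g_j:=(\1-K^\pm)^{-1}K_j$. Write $q_i$ and $g_{ij}$ for the values of $\pd_u^iq$ and $\pd_u^ig_j$ at $u=r$. Then $\psi:=\calD^\pm w=q_0$. Also $g_{00}$ is the resolvent kernel at $(r,r)$, which equals $\pd_r\log F=\rho$.

Differentiating \eqref{q} in $r$ gives
\begin{equation}\label{qr}
 \pd_rq=-g_0\,\psi,\qquad \pd_rg_j=g_{j+1}-g_0\,g_{0j}.
\end{equation}
With a prime denoting the total derivative in $r$, it follows that
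\begin{equation}\label{rec}
 q_i'=q_{i+1}-g_{i0}\psi,\qquad g_{ij}'=g_{i+1,j}+g_{i,j+1}-g_{i0}g_{0j}.
\end{equation}
In particular, with $\delta:=g_{10}-g_{01}$,
\begin{equation}\label{g}
 \phi=g_{10}+g_{01}-\rho^2,\qquad \delta'=g_{20}-g_{02}-\rho\delta,
\end{equation}
and
\begin{equation}\label{qi}
\begin{aligned}
 q_1&=\psi'+\rho\psi,\qquad q_2=\psi''+\rho\psi'+(\phi+g_{10})\psi,\\
 q_3&=\psi'''+\rho\psi''+(2\phi+g_{10})\psi'+(\phi'+g_{10}'+g_{20})\psi.
\end{aligned}
\end{equation}

For part (a), take the lower sign and $w=w^-$. By \eqref{qr},
\[
 \pd_r\langle w^+,q\rangle_r=-\big(w^+(r)+\langle w^+,g_0\rangle_r\big)\psi .
\]
The bracket equals $w^+(r)+\langle(\1-K^+)^{-1}w^+,K^+(r,\cdot)\rangle_r=\calD^+w^+$, as required.

\subsection{Differential equations for $\calD^\pm w$}
Let $D_1:=\pm\pd_x-\pd_u^2$ and $D_2:=3\pd_t+\pd_u^3$. Apply these operators to \eqref{q}. Use \eqref{Kfree} to turn the derivatives of the kernel into derivatives in $v$, integrate by parts, and invert $\1-K^\pm$. For any $w$, the result is
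\begin{align}
 D_1q&=(\1-K^\pm)^{-1}D_1w-g_0q_1+g_1q_0,\label{D1}\\
 D_2q&=(\1-K^\pm)^{-1}D_2w+g_0q_2-g_1q_1+g_2q_0.\label{D2}
\end{align}
First take $w=K_0$, for which $D_1w=-K_2$. At $u=r$, equation \eqref{D1} gives
\begin{equation}\label{rhox}
 \pm\rho_x=g_{20}-g_{02}-\rho\delta=\delta'.
\end{equation}

Now let $w$ solve \eqref{free}. At $u=r$, equations \eqref{D1}, \eqref{qi} and \eqref{g} give
\[
 \pm\psi_x=q_2-\rho q_1+g_{01}\psi=\psi''+(\phi+g_{10}+g_{01}-\rho^2)\psi=\psi''+2\phi\psi.
\]
In the same way, \eqref{D2} gives
\[
 3\psi_t=-q_3+\rho q_2-g_{01}q_1+g_{02}\psi=-\psi'''-3\phi\psi'-(\phi'+g_{10}'-\rho\phi+\delta')\psi.
\]
By \eqref{g} we have $2g_{10}=\phi+\rho^2+\delta$, so the last bracket is $\frac32(\phi'+\delta')$. In view of \eqref{rhox}, this proves (b).

\subsection{Asymptotics of $\Phi^\pm$ and the bilinear equation}
We have $\calD^\pm w=w(r)+\int_0^\infty G(v)w(r+v)\,dv$, where $G(v):=\calD^\pm[K^\pm(\cdot,r+v)]$. The function $G$ is entire, with $G^{(n)}(0)=g_{0n}$. It decays faster than any exponential as $v\to+\infty$, as do its derivatives in all variables. Hence $\calD^\pm e^{\theta^\pm}=e^{\theta^\pm}\Xi$ with
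\[
 \Xi=1+\int_0^\infty e^{-kv}G(v)\,dv\sim1+\sum_{n\ge0}g_{0n}k^{-n-1},\qquad k\to+\infty.
\]
The expansion comes from integration by parts, and it may be differentiated in $x$ and $r$. By (b), $\pm\Xi_x=\Xi_{rr}-2k\Xi_r+2\phi\Xi$. Comparing coefficients, and noting that $g_{0n}\to0$ as $r\to\infty$, we see that $\xi^\pm_{n+1}=g_{0n}$ is the solution of \eqref{xi}. So the series in \eqref{Phi} is the Taylor series of $G$, which proves (c).

For (d), let $U=\log F$, with $r$ large. A direct expansion gives
\begin{multline*}
 \big[\pd_x-\pd_r^2-2\phi,\ \pd_t+\tfrac13\pd_r^3+\phi\pd_r+\tfrac12(\phi_r+\rho_x)\big]\\
 =2\big(\phi_t+\phi\phi_r+\tfrac1{12}\phi_{rrr}+\tfrac14\rho_{xx}\big).
\end{multline*}
The right side is multiplication by twice the $r$-derivative of the left side of \eqref{KP}. The commutator annihilates $\Phi^+$, which is nonzero at any given point when $k$ is large. So the left side of \eqref{KP} is constant in $r$. It tends to $0$ as $r\to\infty$, and hence vanishes. Multiplying by $F^2$ gives \eqref{hirota} for large $r$. The left side of \eqref{hirota} is entire in $r$, so (d) follows.

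\section{Proof of Proposition \ref{pos}}\label{pos_proof}

Reflection of $y$ and $x$ exchanges the two signs, so in each step it is enough to treat one of them. We first show that $\psi^-_y\ge0$. By Brownian scaling and a translation of the graph of $f$, we may take $t=1$ and $x=r=0$.

\subsection{Reduction}
For a measure $\nu$ on $[0,\infty)$, and with $v_{m+1}:=0$ in the $m$th term, put
\begin{equation}\label{Delta}
 \Delta(K,w;\nu):=\sum_{m\ge0}\frac{(-1)^m}{m!}\int\det\big[K(v_i,v_1),\dots,K(v_i,v_m),w(v_i)\big]_{i=1}^{m+1}\prod_{j=1}^m\nu(dv_j).
\end{equation}
When $\nu$ is Lebesgue measure we omit it, and Fredholm's formula for the resolvent reads $\Delta(K,w)=F\,\calD^-w$. By Hadamard's inequality, $\Delta(K,w)$ is continuous under pointwise convergence of $K$ and $w$ with the bounds $Ce^{-u-v}$ and $Ce^{-u}$.

We must show that $\Delta(K,\alpha^-_y)\ge0$. Approximating $f$ by its truncations, we may assume that $f=-\infty$ outside some $(-L,L)$. Now raise $f$ at the single point $y$ to a height $a>f(y)$. This does not change $H^-_{y,a}$. By \eqref{Kc}, the new kernel tends to $K$ as $a\downarrow f(y)$, while $H^-_{y,a}/p^-(y,a)\to\alpha_y^-$. The required bounds hold by Lemmas~\ref{bounds} and~\ref{split}(b). So it suffices to prove that
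\begin{equation}\label{goal}
 \Delta(K,w)\ge0,\qquad w:=H^-_{y,f(y)},
\end{equation}
whenever $f=-\infty$ outside $(-L,L)$ and $f(y)>-\infty$.

\subsection{A finite determinant}
Let $-\omega_1>-\omega_2>\cdots$ be the zeros of $\Ai$, and let $c_j:=\Ai'(-\omega_j)^{-2}$. The functions $c_j^{1/2}\Ai(z-\omega_j)$ are the orthonormal Dirichlet eigenfunctions of $-\pd_z^2+z$ on $(0,\infty)$. By Sturm's theorem, the first $m$ of them form a Chebyshev system (see also \cite{IVW}). That is, $\det[\Ai(z_l-\omega_i)]_{i,l=1}^m\ne0$ for $0<z_1<\dots<z_m$. As $z_m\to\infty$ the entry $\Ai(z_m-\omega_m)$ dominates its column, so by induction this determinant is positive.

Fix a large $n$. Put $u_j:=\omega_{n+1}-\omega_j$ for $j\le n+1$, so that $u_{n+1}=0$, and let $\Lambda(s):=s^2+\omega_{n+1}$. By \eqref{S},
\[
 S^\pm_{s,b}(u_j)=e^{\mp(2s^3/3+s(u_j-b))}\Ai\big(\Lambda(s)-b-\omega_j\big).
\]
These functions vanish on the parabola $b=\Lambda(s)$, and they satisfy
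\begin{gather}
 \int_{-\infty}^{\Lambda(s)}S^-_{s,b}(u_i)S^+_{s,b}(u_j)\,db=\delta_{ij}/c_j,\label{orth}\\
 \det\big[S^\pm_{s,b_l}(u_i)\big]_{i,l=1}^m>0\quad\text{for }\Lambda(s)>b_1>\dots>b_m,\ \ m\le n+1.\label{slater}
\end{gather}
For $f(y)\le b<\Lambda(y)$ define
\[
 \Theta^\pm(b,u):=\E_{y,b}\big[S^\pm_{\pm L,B(\pm L)}(u);\ f\le B<\Lambda\text{ between $y$ and $\pm L$}\big].
\]
We claim that
\begin{equation}\label{KM}
 \det\big[\Theta^\pm(b_l,u_i)\big]_{i,l=1}^m\ge0\quad\text{for }\Lambda(y)>b_1>\dots>b_m\ge f(y).
\end{equation}
Take independent Brownian motions $B_l$ with $B_l(y)=b_l$. The left side is the expectation of $\det[S^\pm_{\pm L,B_l(\pm L)}(u_i)]$ on the event that all of them stay in the region $f\le B<\Lambda$. This event is unchanged if two paths are exchanged after they meet. By the argument of Karlin and McGregor \cite{KM}, the configurations in which two paths meet therefore cancel. In the remaining ones the order is preserved, and \eqref{slater} gives \eqref{KM}.

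Let $K^{(n)}$ be given by the first expression in \eqref{Kc}, with the additional restriction that $B<\Lambda$ on $[-L,L]$. Let $w^{(n)}:=\Theta^-(f(y),\cdot)$. The measure $\int\Prob_{s,b}\,db$ on paths does not depend on $s$. If we drop the constraint $B\ge f$ from $\Theta^\pm(b,u_j)$, we get $S^\pm_{y,b}(u_j)$, by optional stopping on the parabola. Hence by \eqref{orth},
\[
 \int_{f(y)}^{\Lambda(y)}\Theta^-(b,u_i)\Theta^+(b,u_j)\,db=\delta_{ij}/c_j-K^{(n)}(u_i,u_j).
\]
Consider the $(n+1)\times(n+1)$ matrix whose first $n$ columns have these entries, and whose last column is $w^{(n)}(u_i)$. By Andr\'eief's identity, with $b_{n+1}:=f(y)$, its determinant is
\[
 \int_{\Lambda(y)>b_1>\dots>b_n>f(y)}\det\big[\Theta^-(b_l,u_i)\big]_{i,l=1}^{n+1}\det\big[\Theta^+(b_l,u_j)\big]_{j,l=1}^n\,db_1\cdots db_n\ \ge0.
\]
Multiply the $j$th column by $c_j$ for $j\le n$, and expand in the minors which contain the last row and column. The result is
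\begin{equation}\label{Dn}
 \Delta\big(K^{(n)},w^{(n)};\nu_n\big)\ge0,\qquad \nu_n:=\sum_{j=1}^nc_j\delta_{u_j}.
\end{equation}

Now let $n\to\infty$. By \eqref{bd} and dominated convergence, $e^{u+v}(K^{(n)}-K)(u,v)$ and $e^u(w^{(n)}-w)(u)$ tend to $0$ uniformly for $u,v\ge0$. The asymptotics of the Airy function give $c_j\sim\pi\omega_j^{-1/2}\sim\omega_{j+1}-\omega_j=u_j-u_{j+1}$ as $j\to\infty$. Comparing with Riemann sums, we find that $\nu_n$ converges vaguely to Lebesgue measure on $[0,\infty)$, and that $\sup_n\int e^{-u/2}\nu_n(du)<\infty$. So each term of \eqref{Delta} converges, and Hadamard's inequality dominates the series. Thus \eqref{Dn} implies \eqref{goal}, and $\psi_y^\pm\ge0$ for all $(t,x,r)$.

\subsection{Strict positivity}
We return to general $f$ and $t$. Suppose that $\psi^+_y(t,x_0,r_0)=0$. By the strong maximum principle for the first equation in \eqref{Lax}, $\psi^+_y(t,x,\cdot)\equiv0$ for all $x\le x_0$. For such $x$, \eqref{qr} shows that $q=(\1-K^+)^{-1}\alpha_y^+$ does not depend on $r$. Letting $r\to\infty$ gives $q=\alpha_y^+$, and so $\alpha^+_y(r)=\psi_y^+(t,x,r)=0$ for all $r$. Since $\alpha^+_y$ is entire in $x$, it then vanishes for every $x$. We obtain a contradiction by showing that $\alpha^+_y(u)>0$ when $x=\ell_+$ and $u=t\kappa^2$ with $\kappa$ large.

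Choose $\gamma'<3/(4t)$ and $C_1$ such that $f(\ell_++s)\le\gamma's^2+C_1$ for $s\ge0$. Let $b\le f(\ell_++s)$, and move the contour in \eqref{S} to the line $\Re k=\lambda:=\kappa+3s/(2t)$. Then
\begin{align*}
 \log|S^+_{\ell_++s,b}(u)|&\le\tfrac t3\lambda^3-s\lambda^2-(u-b)\lambda\\
 &\le-\tfrac23t\kappa^3+C_1\kappa-s\Big(\kappa^2-\frac{3C_1}{2t}\Big)-\Big(\frac3{4t}-\gamma'\Big)s^2\lambda.
\end{align*}
So for large $\kappa$, the term $R^+$ contributes at most $e^{-2t\kappa^3/3+C_1\kappa}$ to \eqref{alphaQ} in absolute value. The term $S^+$ contributes
\[
 \int t^{-1/3}\Ai\big(t^{-1/3}(u-b)\big)\,Q^+_y(db).
\]
By Lemma~\ref{split}(b), the part $b>u$ is $O(e^{-c\kappa^4})$, and $Q_y^+([C_1+1,C_2])>0$ for some $C_2$. The integrand is positive for $b\le u$. On $[C_1+1,C_2]$ it is at least $e^{-2t\kappa^3/3+(C_1+1)\kappa+O(\log\kappa)}$. This dominates the other contributions, so $\alpha_y^+(u)>0$. Proposition~\ref{pos} follows.

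\section{Proof of Lemmas \ref{bounds} and \ref{split}}\label{lem_proof}

By symmetry we treat only the upper sign, and we write $\sigma=\sigma_+$.

\subsection{Proof of Lemma \ref{bounds}}
If $\lambda\ge1$ and $t\lambda+\Re x-s\ge1$, the contour in \eqref{S} can be moved to the line $\Re k=\lambda$, along which the integrand has Gaussian decay. For all real $s$ and $b$ this gives
\begin{equation}\label{line}
 |\pd S^+_{s,b}(u)|\le C\exp\big(\tfrac t3\lambda^3-s\lambda^2+C\lambda^2-(\Re u-b)\lambda\big).
\end{equation}
The choice $\lambda=N$ gives the first bound in \eqref{bd}.

Choose $\gamma'>\gamma$ with $\gamma't<3/4$ on the given compact set. At the stopping point $(\sigma,b)=(\sigma,B(\sigma))$ we have $b\le f(\sigma)\le\gamma'\sigma^2+C$, and $\sigma$ is bounded below. Let $z=\max(\sigma,0)$ and take $\lambda=N+3z/(2t)$. Since $Nb\le-N|b|+O(1+z^2)$, the exponent in \eqref{line} is at most
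\[
 -N\Re u-N|b|-\frac{3z^3}{2t^2}\Big(\frac34-\gamma't\Big)+O(1+z^2).
\]
Therefore
\begin{equation}\label{stop}
 |\pd S^+_{\sigma,B(\sigma)}(u)|\le Ce^{-N\Re u}\,e^{-\sigma}\,e^{-N|B(\sigma)|-N^2\sigma}.
\end{equation}
The processes $e^{\pm NB(y)-N^2y}$ are positive martingales. So the expectation of the last factor on $\{\sigma<\infty\}$ is at most $e^{-N|a|-N^2s}$. This gives the second bound in \eqref{bd}, and it justifies differentiation under the expectation. Only an upper bound on $f$ was used.

If two functions agree on $(-L,L)$, then their hitting times are either equal or both at least $L$. The factor $e^{-\sigma}$ in \eqref{stop} then gives the extra $e^{-L}$. Finally, couple the starting points by writing $B=a+W-W(s)$. Because the inequality defining $\sigma$ is strict, $\sigma$ is a nondecreasing right-continuous function of $a$. Right-continuity of $R^+_{s,a}$ follows by bounded convergence.

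\subsection{Proof of Lemma \ref{split}}
Let $s<s'$ be rational. Given the increments of $W$ outside $[s,s']$, the maxima of $f-W$ to the left of $s$ and to the right of $s'$, if finite, differ by a constant plus $W(s')-W(s)$. They are thus almost surely different, which proves uniqueness.

For $s\in\bar I$ and $a>f(s)$, the event that $B\ge f$ on $[s,\ell_+]$ has positive $\Prob_{s,a}$-probability, by upper semicontinuity. So $Q_{s,a}:=Q^+_{s,a}$ is defined. We use the standard fact that $Q_{s,a}$ is stochastically increasing in $a$ and dominates the unconditioned law (compare \cite[Lemmas 2.6 and 2.7]{CH}). For constraints at finitely many times, this is Holley's inequality for a Gaussian random walk. The general case follows by exhausting a countable dense subset of the graph of $f$ over $[s,\ell_+]$, since a continuous path which lies above this subset lies above $f$.

Let $a_*=1+\max_{\bar I}f$. For $f(y)<a\le a_*$, the law $Q_{y,a}$ lies between the normal law in (b) and $Q_{y,a_*}$. The latter is a normal law conditioned on an event whose probability is bounded below uniformly in $y$. Realize the laws $Q_{y,a}$ by their quantile functions. As $a\downarrow f(y)$, these decrease to a finite limit, whose law we call $Q^+_y$. This proves (b), and (a) follows by dominated convergence.

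For (c), fix a bounded continuous increasing $\eta$, and put
\[
 \beta(s):=\inf_{a>f(s)}Q_{s,a}(\eta).
\]
Thus $\beta(y)=Q^+_y(\eta)$ when $f(y)>-\infty$. For $s<s'$, the Markov property gives
\begin{equation}\label{Qmarkov}
 Q_{s,a}(\eta)=\E_{s,a}\big[Q_{s',B(s')}(\eta)\,\big|\,B\ge f\text{ on }[s,\ell_+]\big].
\end{equation}
Hence $\beta$ is nonincreasing, however irregular $f$ may be. In particular, $\beta$ is measurable and has at most countably many discontinuities.

Let $y\in I$ be a continuity point of $\beta$ with $f(y)>-\infty$. We claim that
\begin{equation}\label{entrance}
 Q_{s_n,a_n}(\eta)\to\beta(y)\quad\text{whenever }s_n\downarrow y,\ \ a_n\to f(y),\ \ a_n>f(s_n).
\end{equation}
For the lower bound, $Q_{s_n,a_n}(\eta)\ge\beta(s_n)\to\beta(y)$. For the upper bound, fix $a>f(y)$ and use \eqref{Qmarkov} with $s=y$ and $s'=s_n$. The conditional probability that $B(s_n)\ge a_n$ tends to $1$. By monotonicity, $\limsup Q_{s_n,a_n}(\eta)\le Q_{y,a}(\eta)$. Letting $a\downarrow f(y)$ proves \eqref{entrance}.

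Next fix $s\in\bar I$ with $\Prob(\tau<s)>0$, and define $\tau'$ and $Z'$ like $\tau$ and $Z$, using $[\ell_-,s]$ in place of $\bar I$. Up to a null set, $\tau<s$ if and only if $\tau'<s$ and $Z'\ge f$ on $[s,\ell_+]$. In that case $(\tau,Z)=(\tau',Z')$ and $Z(s)>f(s)$. The triple $(\tau',Z'(\ell_-),Z'(s))$ is independent of the increments of $W$ after $s$. So on $\{\tau<s\}$, the conditional law of $Z(\ell_+)$ given $(\tau,Z(\ell_-),Z(s))$ is $Q_{s,Z(s)}$.

Let $\Upsilon$ be a bounded function of $(\tau,Z(\ell_-))$ which vanishes for $\tau\notin I$. Let $s_n$ be the first point of the $n$th dyadic partition of $\bar I$ strictly to the right of $\tau$. Summing over the values of $s_n$, we find
\[
 \E\big[\Upsilon\,\eta(Z(\ell_+))\big]=\E\big[\Upsilon\,Q_{s_n,Z(s_n)}(\eta)\big].
\]
Since $Z(s_n)\to Z(\tau)=f(\tau)$, we conclude from \eqref{entrance} that
\begin{equation}\label{final}
 \E\big[\Upsilon\,\eta(Z(\ell_+))\big]=\E\big[\Upsilon\,Q^+_\tau(\eta)\big],
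\end{equation}
provided that $\Upsilon$ vanishes when $\tau$ is a discontinuity of $\beta$.

Those discontinuities are countable, so it remains to treat a single point $y\in I$ with $\mu(\{y\})>0$. The event $\{\tau=y\}$ is the intersection of two independent events: that $f(y)+W-W(y)\ge f$ on $[\ell_-,y]$, and that the same holds on $[y,\ell_+]$. The second has positive probability. It is the decreasing limit, as $a\downarrow f(y)$, of the events that $a+W-W(y)\ge f$ on $[y,\ell_+]$. So given $\tau=y$, the variable $Z(\ell_+)$ is independent of $Z(\ell_-)$ and has law $\lim_aQ_{y,a}=Q^+_y$.

Thus \eqref{final} holds for all $\Upsilon$. It says that the conditional law of $Z(\ell_+)$ given $(\tau,Z(\ell_-))$ is $Q^+_\tau$. Together with the mirror statement for $Z(\ell_-)$, this is (c).

\end{document}
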